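\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ti}{\mathsf{i}}
\newcommand{\tq}{\mathsf{q}}
\newcommand{\tp}{\mathsf{p}}
\newcommand{\tx}{\mathsf{x}}
\newcommand{\ty}{\mathsf{y}}
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf The entanglement transition of positively biased\\[1mm] random tensor networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\small\noindent{\bf Abstract.}
Consider a tensor network of bond dimension $D$ on a rectangle of the square lattice, made of
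independent random tensors whose entries have mean $\lambda$ and unit variance. Chen, Jiang,
Hangleiter and Schuch predicted that its boundary state passes from a volume law to an area law at
$\lambda D=1$. We prove this prediction: for every $\varepsilon>0$ and every large enough fixed $D$,
the volume law holds when $\lambda D\le 1-\varepsilon$ and the area law holds when
$\lambda D\ge 1+\varepsilon$, uniformly in the size of the lattice. Accordingly, the bond dimension
needed to approximate the boundary state by a matrix product state drops from exponential to
polynomial. The threshold is the same for Haar-distributed, Gaussian and uniform entries, and for
many other distributions. The proofs combine contour and cluster decompositions with estimates of
fractional moments.}

\section{Introduction}

\subsection{Overview and main results}

A standard way of evaluating a planar tensor network is to contract it column by column, and to
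compress the partial result, called the {\sl boundary state}, into a matrix product state. This can
work only if the boundary state has little entanglement. Gray and Chan \cite{GC} observed that the
accuracy of compression schemes changes abruptly when the entries of random tensors are shifted
towards positive values. Chen, Jiang, Hangleiter and Schuch \cite{CJHS} attributed this to a phase
transition of the boundary state, and located it at a very small shift: $1/D$ standard deviations,
where $D$ is the bond dimension. Their evidence consists of simulations and of a computation in which
a random ratio is replaced by a ratio of expectations. The purpose of this paper is to prove that the
two phases exist, and that the predicted threshold is asymptotically exact.

We first describe the model. Write $[n]=\{1,\dots,n\}$, fix integers $D,H\ge2$ and $W\ge1$, and let
$\Lambda=[W]\times[H]$. A {\sl bond} is a pair of neighbouring sites of $\Lambda$. Each site $(W,y)$
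of the last column also carries an {\sl open leg}, labelled $y$. The {\sl legs} of a site $v$ are its
bonds and its open leg, if any, and $\deg v\le4$ is their number. At $v$ we place the tensor
\[
T_v=\lambda{\bf 1}+G_v\in(\C^D)^{\otimes\deg v},
\]
which has one index in $[D]$ for each leg. Here $\lambda\ge0$, and all the entries of ${\bf 1}$ equal
one. We assume throughout that the $G_v$ are independent and that, for some $K\ge1$, each of them,
regarded as a vector $G$, satisfies the following conditions.
\begin{itemize}
\item[(A1)] $E(G)=0$ and $E(GG^*)=\Id$.
\item[(A2)] $E|G^*BG-\Tr B|^2\le K\|B\|_2^2$ for every complex matrix $B$.
\item[(A3)] $P(|a+b^*G|\le t)\le Kt$ for every $a\in\C$, every unit vector $b$ and every $t>0$.
\end{itemize}
We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_{\rm op}$ for the trace, Hilbert--Schmidt and
operator norms, and $\|\cdot\|$ for the Euclidean norm.

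Summing $\prod_vT_v$ over the indices of all the bonds gives a vector $\psi\in(\C^D)^{\otimes H}$,
indexed by the open legs. It is almost surely nonzero (see Section \ref{S:tool}), and the boundary
state is $\hat\psi=\psi/\|\psi\|$. For $A\subset[H]$, let $\rho_A$ be the density matrix obtained
from $\hat\psi\hat\psi^*$ by tracing out the legs outside $A$. For $1\le\ell<H$, let
$p_1(\ell)\ge p_2(\ell)\ge\cdots$ be the eigenvalues of $\rho_{[\ell]}$, and define the von Neumann
and R\'enyi entropies
\[
S_1(\ell)=-\sum_ip_i(\ell)\log p_i(\ell),\qquad S_2(\ell)=-\log\sum_ip_i(\ell)^2 .
\]
Only $W$ bonds join rows $\ell$ and $\ell+1$. Hence $\rho_{[\ell]}$ has rank at most $D^{\mu_\ell}$,
and
\begin{equation}\label{trivial}
S_2(\ell)\le S_1(\ell)\le\mu_\ell\log D,\qquad\text{where }\mu_\ell=\min(\ell,H-\ell,W).
\end{equation}
One speaks of a {\sl volume law} if the entropies grow linearly in $\mu_\ell$, and of an
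{\sl area law} if they remain bounded.

\begin{theorem}\label{Main}
Under {\rm(A1)--(A3)}, the following statements hold for all $W$, $H$ and $\ell$.
\begin{itemize}
\item[\rm(i)] There is a constant $C$, depending only on $K$, such that, if $\lambda D<1$ and
$D_*=C(1-\lambda D)^{-64}$, then
\begin{equation}\label{vol}
P\Big(S_2(\ell)\le\mu_\ell\,(\log D-\log D_*)-t\Big)\le e^{-t/32},\qquad t\ge0.
\end{equation}
\item[\rm(ii)] For every $\varepsilon\in(0,1]$ there are constants $D_0$ and $c>0$, depending only on
$\varepsilon$ and $K$, such that, if $D\ge D_0$, $\lambda D\ge1+\varepsilon$ and
$\mu_\ell\ge18\,\varepsilon^{-1}\log D$, then
\begin{equation}\label{area}
E\,S_1(\ell)\le D^{-c}\qquad\text{and}\qquad
E\sum_{i>D^R}p_i(\ell)\le D^{-c}e^{-cR},\quad R=0,1,2,\dots
\end{equation}
\end{itemize}
\end{theorem}

Take for instance $H=4W$ and $\ell=2W$, as in \cite{CJHS}, fix a large $D$, and let $W\to\infty$. If
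$\lambda D\le1-\varepsilon$, then, with probability tending to one, the entropy per column is within a
constant, independent of $D$, of its largest possible value $\log D$. If $\lambda D\ge1+\varepsilon$,
the mean of the {\sl total} entropy stays below $D^{-c}$.

Recall that a vector of $(\C^D)^{\otimes H}$ is a {\sl matrix product state} of bond dimension $\chi$
if and only if its Schmidt rank between $[\ell]$ and $[H]\setminus[\ell]$ is at most $\chi$ for every
$\ell$.

\begin{cor}\label{MPS}
Keep the constants $D_*$ and $D_0$ of Theorem \ref{Main}.
\begin{itemize}
\item[\rm(i)] Let $\lambda D<1$ and $\mu=\min(W,\lfloor H/2\rfloor)$. With probability at least
$1-e^{-\mu/32}$, every matrix product state $\phi$ of unit norm and bond dimension $\chi$ satisfies
\[
\chi\ge|\phi^*\hat\psi|^4\Big(\frac{D}{eD_*}\Big)^{\mu}.
\]
\item[\rm(ii)] Let $D\ge D_0$, $\lambda D\ge1+\varepsilon$ and $\eta\in(0,1)$. With probability at
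least $1-\eta$, there is a matrix product state $\phi$ with $\|\hat\psi-\phi\|\le\eta$ and bond
dimension at most $(DH/\eta)^{C'\log D}$, where $C'$ depends only on $\varepsilon$ and $K$.
\end{itemize}
\end{cor}

\begin{remark}{\rm
\begin{enumerate}
\item In \cite{CJHS}, $G_v$ is uniform on the real or complex sphere of radius $D^{(\deg v)/2}$. Then
(A1)--(A3) hold with an absolute constant, by the usual formulae for the fourth moments and the
marginal densities of the sphere. The conditions pass to subvectors, so one may also define the
boundary tensors by fixing the superfluous indices of four-leg tensors.
\item The conditions also hold, with $K$ independent of $D$, when the entries of $G_v$ are i.i.d.\
copies of a real variable with zero mean, unit variance, finite fourth moment and bounded density. For
(A3), use the fact that $\sum a_i\xi_i$ has density at most $\sqrt2M$ if the $\xi_i$ are independent
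with densities at most $M$ and $\sum a_i^2=1$; see \cite[Theorem 1.2]{RV}. The same applies to complex
entries whose real and imaginary parts are independent and have bounded densities. For the model of
\cite{GC}, with entries uniform on $[u,1]$, the threshold $\lambda D=1$ reads
$u=-(\sqrt3D-1)/(\sqrt3D+1)$.
\item If the condition on $\mu_\ell$ in Theorem \ref{Main}-(ii) fails, then (\ref{trivial}) gives
$S_1(\ell)\le18\,\varepsilon^{-1}\log^2D$. The area law therefore holds for all sizes and all cuts.
\item Our results say nothing about small values of $D$, or about the window around $\lambda D=1$,
whose width tends to zero as $D\to\infty$. Corollary \ref{MPS} concerns the existence of
approximations; we do not analyse an algorithm that computes them.
\end{enumerate}}
\end{remark}

\subsection{Discussion}

We now place Theorem \ref{Main} among the closest earlier results.

\medskip
{\bf 1.} The analysis of \cite{CJHS} averages the numerator and the denominator of $e^{-S_2}$
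separately. This produces a classical spin model, whose transition is at $\lambda D=1$ for large $D$.
Such a replacement is justified when $\|\psi\|^2$ is concentrated around its mean. This is how Hayden
{\it et al.} \cite{HNQ} obtain the minimal cut formula for centered tensors, with $D$ large in terms
of the size of the network. When $D$ is fixed and the lattice grows, no such concentration is
available. Vasseur, Potter, You and Ludwig \cite{VPYL} study that regime, for centered tensors, by the
non-rigorous replica method.

\medskip
{\bf 2.} The closest rigorous result for biased tensors is due to Jiang, Chen, Schuch and Hangleiter
\cite{JCSH}. For complex Gaussian tensors on a torus with $n$ sites, they approximate the value of the
network in quasi-polynomial time, provided that $\lambda\gtrsim1/D$ and $D\gtrsim n$. Their theorem
does not concern entanglement or the phase $\lambda D<1$, and it requires $D$ to grow with the lattice.
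They also point out that, for constant $D$, the direct cluster expansion is not absolutely convergent.

\medskip
{\bf 3.} McGinley, Ho and Malz \cite{MHM} prove entanglement lower bounds for centered random tensor
networks of constant bond dimension, by means of a sum over self-avoiding domain walls. Their tensors
come from measurements, so that their law is weighted by $\|\psi\|^2$ according to Born's rule.
Section \ref{S:vol} also uses a sum over domain walls. Our tensors, however, are independent, so that
we have to control the random denominator, and the bias creates a competing phase along the wall.

\medskip
{\bf 4.} Cheng \cite{Cheng} has recently proved decay of correlations at fixed $D$ for the norm of a
Gaussian projected entangled pair state. This is a two-layer network, in which a physical leg is
traced at each site. That work splits each doubled tensor into the identity and a centered part,
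bounds inverse and fractional moments of one-site insertion ratios, and exchanges copies of the
network. We use all three devices. For a single layer of independent tensors, which is our setting,
the long-range correlations established in \cite{Cheng} concern centered tensors, with $D\to\infty$
and a number of sites polynomial in $D$.

\medskip
{\bf 5.} Three classical ideas also enter the proof. Fractional moments and decoupling inequalities
were used to deal with small denominators by Aizenman and Molchanov \cite{AM}. The recursion in Lemma
\ref{L:pin} is a version of the Kirkwood--Salsburg equations for polymers of Gruber and Kunz
\cite{GK}. The exchange of clusters between copies goes back at least to van den Berg \cite{vdB}.

\subsection{Proof of Theorem \ref{Main}: the strategy}

The vector $\psi$ is affine in each $G_v$, and so it splits into orthogonal homogeneous sums whose
second moments are explicit. Expanding at every site is too costly, because it produces errors that
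are exponential in $|\Lambda|$. We expand only on a set $X$ of sites near the cut, and we condition on
all the other tensors. The numerator is then bounded in $L^2$, and the denominator by a negative
moment, in such a way that the contribution of $\Lambda\setminus X$ cancels. To reach the exact
threshold, the loss per site of $X$ must be arbitrarily close to $1$. This is achieved differently in
the two phases.

\medskip\noindent
{\bf I.} When $\lambda D<1$, we expand $T_vT_v^*$ into five terms. We explore a domain wall issued from
the cut, together with the adjacent clusters of terms that involve $\lambda$. If the explored tensors
are put back in reverse order, each one has a leg that is not yet contracted. This leg provides enough
averaging to make the loss $1+O(D^{-1/2})$ per site.

\medskip\noindent
{\bf II.} When $\lambda D>1$, we expand $T_v$ around its mean. A cluster of fluctuations gains a factor
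$(\lambda D)^{-s}$ per site in the moment of order $s$, whereas decoupling it from the denominator
loses only $e^{O(s^2)}$ per site. For small $s$ the gain prevails. It is too weak to compensate for
the number of clusters, and we need a combinatorial estimate showing that complicated clusters also
carry many factors $1/D$.

\medskip
Section \ref{S:tool} contains the moment estimates. Part I is carried out in Section \ref{S:vol}.
Section \ref{S:area} contains Part II and the proof of Corollary \ref{MPS}.

\section{Main tool: negative moments of multi-affine functions}\label{S:tool}

In this section all constants depend only on $K$, and all Hilbert spaces are finite-dimensional. For
$U\subset\Lambda$, we write $E_U$ for integration over $(G_v)_{v\in U}$, the other tensors being
fixed, and we abbreviate $E_{\{v\}}$ to $E_v$. We start with a single tensor.

\begin{lemma}\label{L:one}
There is a constant $C_0\ge1$ with the following property. Let $G$ satisfy {\rm(A1)--(A3)}, and let
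$F=a+LG$ be an affine function with values in a Hilbert space. Assume that
$\sigma^2:=E\|F\|^2=\|a\|^2+\|L\|_2^2$ is positive, and set $Q=\|F\|^2/\sigma^2$. Then:
\begin{itemize}
\item[\rm(1)] $E(Q^{-1/4})\le C_0$;
\item[\rm(2)] $E\exp\big(t(\log\|F\|-E\log\|F\|)\big)\le e^{C_0t^2}$ for $|t|\le1/4$;
\item[\rm(3)] if $\|L\|_{\rm op}^2\le\|L\|_2^2/D$, then $E(Q^{-1/8})\le1+C_0D^{-1/2}$.
\end{itemize}
\end{lemma}

\noindent{\it Proof}. (1) The variable $Q$ is a convex combination of the variables
$|F_k|^2/E|F_k|^2$, where $F_k$ runs over the nonzero coordinates of $F$. By convexity of $x^{-1/4}$,
we may assume that $F=a+b^*G$ is scalar, with $|a|^2+\|b\|^2=1$. Let $0<t\le1/8$. If
$\|b\|\ge t^{1/3}$, then (A3) gives $P(|F|\le t)\le Kt^{2/3}$. Otherwise $|a|\ge\sqrt3/2$, and
\[
P(|F|\le t)\le P(|b^*G|\ge1/2)\le4\|b\|^2\le4t^{2/3}.
\]
Since $1/2<2/3$, it follows that $E|F|^{-1/2}$ is bounded.

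(2) Let $Y=\frac12\log Q$ and $Z=Y-E(Y)$. By (1), $Ee^{|Y|/2}\le E(Q^{1/4})+E(Q^{-1/4})$ is bounded,
and hence so is $Ee^{|Z|/2}$. The inequality $e^u\le1+u+u^2e^{|u|}$ now gives
$Ee^{tZ}\le1+t^2E(Z^2e^{|Z|/4})\le1+Ct^2$.

(3) We have $\sigma^2(Q-1)=2\,{\rm Re}(a^*LG)+(G^*L^*LG-\Tr L^*L)$. By (A1) and (A2), the $L^2$ norm of
this variable is at most
\[
2\|L\|_{\rm op}\|a\|+\sqrt K\,\|L\|_{\rm op}\|L\|_2\le(2+\sqrt K)\,\sigma^2D^{-1/2}.
\]
Since $Q^{-1/8}\le1+|Q-1|\,Q^{-1/8}$, the claim follows from (1) and the Cauchy--Schwarz inequality.
\fin

A function of $(G_v)_{v\in U}$ is {\sl multi-affine} if it is affine in each $G_v$ when the others are
fixed.

\begin{prop}\label{P:multi}
Let $F$ be a multi-affine function of $(G_v)_{v\in U}$ with values in a Hilbert space, and assume that
$E\|F\|^2>0$. Then
\begin{equation}\label{neg}
E\|F\|^{-1/2}\le C_0^{|U|}\,\big(E\|F\|^2\big)^{-1/4}.
\end{equation}
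Moreover, for every nonnegative function $w$ of $(G_v)_{v\in U}$ and every $s\in(0,1/8]$,
\begin{equation}\label{dec}
E\big(w^s\|F\|^{-s}\big)\le e^{2C_0s^2|U|}\,\big(E\,w^2\big)^{s/2}\,E\|F\|^{-s}.
\end{equation}
\end{prop}

\noindent{\it Proof}. Pick $v\in U$ and write $F=a+LG_v$. The pair $F'=(a,L)$ is a multi-affine
function of the other tensors, with values in a larger Hilbert space, and $\|F'\|^2=E_v\|F\|^2$. Lemma
\ref{L:one}-(1) gives $E_v\|F\|^{-1/2}\le C_0\|F'\|^{-1/2}$, and (\ref{neg}) follows by induction on
$|U|$. In particular $F\ne0$ almost surely, and $f=\log\|F\|$ is integrable.

Enumerate $U$ as $v_1,\dots,v_n$. Then $f-E(f)=\sum_kd_k$, where
$d_k=E_{\{v_{k+1},\dots,v_n\}}(f-E_{v_k}f)$ depends only on the first $k$ tensors. By Jensen's
inequality and Lemma \ref{L:one}-(2),
\[
E_{v_k}e^{td_k}\le E_{\{v_{k+1},\dots,v_n\}}E_{v_k}e^{t(f-E_{v_k}f)}\le e^{C_0t^2},\qquad|t|\le1/4.
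\]
Taking $t=-2s$, and using Jensen's inequality once more, we get
\[
E\|F\|^{-2s}\le e^{4C_0s^2n}e^{-2sE(f)}\le e^{4C_0s^2n}\big(E\|F\|^{-s}\big)^2.
\]
The Cauchy--Schwarz inequality and the bound $E(w^{2s})\le(E\,w^2)^s$ now yield (\ref{dec}).
\fin

Expanding every $T_v=\lambda{\bf 1}+G_v$ writes $\psi$ as a sum of terms that are orthogonal in $L^2$.
By (A1), the term containing all the $G_v$ has a positive second moment. Thus $E\|\psi\|^2>0$, and
(\ref{neg}) shows that $\psi\ne0$ almost surely. The same is true for the network restricted to any
subset of $\Lambda$.

\section{Below the threshold: the volume law}\label{S:vol}

Theorem \ref{Main}-(i) follows from the next statement and Markov's inequality.

\begin{prop}\label{P:vol}
Assume that $\theta:=\lambda D<1$, and let $D_*=C(1-\theta)^{-64}$, where $C$ is large enough in terms
of $K$. Then
\[
E\,e^{-S_2(\ell)/32}=E\,\|\rho_{[\ell]}\|_2^{1/16}\le(D_*/D)^{\mu_\ell/32}.
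\]
\end{prop}

\noindent{\it Proof}. We may assume that $D\ge D_*$. Rescaling the tensors does not affect $\hat\psi$,
so in this proof we build $\psi$ from the tensors
\[
\widetilde T_v=D^{-(\deg v)/4}\,T_v=\theta_v\,{\bf e}_v+D^{-(\deg v)/4}G_v .
\]
Here ${\bf e}=D^{-1/2}(1,\dots,1)\in\C^D$, ${\bf e}_v={\bf e}^{\otimes\deg v}$, and
$\theta_v=\lambda D^{(\deg v)/4}\le\theta$. We write $\widetilde T_v\widetilde T_v^*$ as the sum of
five operators, which we label by {\sl types}:
\begin{align*}
&\ti:\ D^{-(\deg v)/2}\,\Id, &&\tq:\ D^{-(\deg v)/2}(G_vG_v^*-\Id), &&\tp:\ \theta_v^2\,{\bf e}_v{\bf e}_v^*,\\
&\tx:\ \theta_vD^{-(\deg v)/4}\,G_v{\bf e}_v^*, &&\ty:\ \theta_vD^{-(\deg v)/4}\,{\bf e}_vG_v^*.
\end{align*}
The types $\tp,\tx,\ty$ are called {\sl biased}. The matrix $\|\psi\|^2\rho_{[\ell]}$ is obtained from
the operators $\widetilde T_v\widetilde T_v^*$ by contracting row indices with row indices and column
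indices with column indices along each bond, and by tracing out the open legs $y>\ell$. It is
multilinear in these operators, and is therefore a sum over all assignments of types to the sites.

\medskip\noindent
{\it Step 1: exploration of the types.} Let $\Lambda^+=[W+1]\times[H]$. We regard the open leg $y$ as
an edge from $(W,y)$ to the {\sl ghost} $(W+1,y)$, so that the legs are the edges of $\Lambda^+$ with
at least one end in $\Lambda$. The ghost $(W+1,y)$ has the fixed type $\tq$ if $y\le\ell$, and $\ti$ if
$y>\ell$. An edge of $\Lambda^+$ is a {\sl wall edge} if exactly one of its ends has type $\ti$. A
{\sl square} is a $2\times2$ block of sites of $\Lambda^+$.

Given an assignment of types, start from $X=\{(W+1,\ell),(W+1,\ell+1)\}$. As long as possible, take
the first pair of neighbours $u\in X$, $v\notin X$, in some fixed order, such that
\begin{itemize}
\item[(a)] $u$ has a biased type, or
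\item[(b)] $u$ and $v$ lie in a square that contains a wall edge with both ends in $X$.
\end{itemize}
Add $v$ to $X$, reveal its type, and call $u$ the {\sl parent} of $v$. The {\sl outcome} $\omega$
consists of the final set $X$ and the types on it. The procedure only looks at revealed types, so the
assignments with outcome $\omega$ are exactly those that agree with $\omega$ on $X$. Hence
\begin{equation}\label{leaves}
\|\psi\|^2\rho_{[\ell]}=\sum_\omega O_\omega ,
\end{equation}
where $O_\omega$ is computed with the prescribed operator at each site of $X\cap\Lambda$, and with the
whole of $\widetilde T_v\widetilde T_v^*$ at each site of $Y:=\Lambda\setminus X$.

For an outcome $\omega$, let $h$ be the number of biased sites of $X$. Let $d$ be the number of legs
whose two ends are in $X$ and have different types. We record three facts.

First, {\sl at least $\mu_\ell$ of these $d$ legs are wall edges}. Join two squares when they share a
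wall edge, and consider the component of the square $\{W,W+1\}\times\{\ell,\ell+1\}$. By (b), all its
squares are contained in $X$. Every square has an even number of wall edges, so the component contains
an even number of wall edges lying on the outer boundary of $\Lambda^+$. The edge between the two
initial ghosts is the only one on the right side. There is thus another one on the left, bottom or top
side. A path of squares leaving $\Lambda^+$ through it crosses at least $W$, $\ell$ or $H-\ell$ legs,
respectively, and all of them are wall edges.

Second, an unbiased site of $X$ lies either in the initial square or in a square containing one of the
$d$ legs. Since $d\ge1$, this gives
\begin{equation}\label{light}
|X|-h\le4+6d\le10d.
\end{equation}

Third, for every $z\in(0,1]$,
\begin{equation}\label{kraft}
\sum_\omega z^{d}\,(1+4z)^{-|X|}\le1.
\end{equation}
To see this, run the exploration with random types. Each newly added site of $\Lambda$ takes the type
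of its parent with probability $1/(1+4z)$, and each other type with probability $z/(1+4z)$. In the
outcome $\omega$, at most $d$ sites differ from their parents. So $\omega$ has probability at least
$z^d(1+4z)^{-|X|}$.

\medskip\noindent
{\it Step 2: the denominator.} For $S\subset\Lambda$, let $\psi[S]$ be the contraction of
$(\widetilde T_v)_{v\in S}$ along the bonds inside $S$. The other legs of the sites of $S$ are left
open; let $o(S)$ be their number. Set
\[
N(S)=D^{-o(S)/2}\,\|\psi[S]\|^2,\qquad N(\emptyset)=1,
\]
so that $\|\psi\|^2=D^{H/2}N(\Lambda)$. Suppose that $v\in\Lambda\setminus S$ has $j<\deg v$ neighbours
in $S$. Then $\psi[S\cup\{v\}]=a+LG_v$ with $L=D^{-(\deg v)/4}L'\otimes\Id$. Here $L'$ is $\psi[S]$
viewed as a matrix, and the identity acts on a space of dimension $D^{\deg v-j}\ge D$. Therefore
\[
\|L\|_{\rm op}^2\le\|L\|_2^2/D,\qquad\|L\|_2^2=D^{(\deg v-2j)/2}\,\|\psi[S]\|^2 .
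\]
Since $o(S\cup\{v\})=o(S)+\deg v-2j$, we get $E_vN(S\cup\{v\})\ge N(S)$. Lemma \ref{L:one}-(3) then
yields
\[
E_v\big[N(S\cup\{v\})^{-1/8}\big]\le(1+C_0D^{-1/2})\,N(S)^{-1/8}.
\]
Now fix $\omega$, start from $S=Y$, and insert the sites of $X\cap\Lambda$ in the reverse of the order
in which they were revealed. When $v$ is inserted, its parent is a ghost or has not been inserted yet,
so that $j<\deg v$. Writing $E_X$ for $E_{X\cap\Lambda}$, we conclude that
\begin{equation}\label{denom}
E_X\,\|\psi\|^{-1/4}\le(1+C_0D^{-1/2})^{|X|}\,\big(D^{H/2}N(Y)\big)^{-1/8}.
\end{equation}

\medskip\noindent
{\it Step 3: the numerator.} We claim that, with $g=\max(\mu_\ell,d/2)$,
\begin{equation}\label{numer}
E_X\|O_\omega\|_2^2\le K^{10d}\,\theta^{2h}\,D^{-g}\,\big(D^{H/2}N(Y)\big)^2 .
\end{equation}
To each type $\tau$ we attach a subspace $V_\tau$ of the space $M_D$ of $D\times D$ matrices, endowed
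with the Hilbert--Schmidt inner product:
\[
V_\ti=\C\,\Id,\quad V_\tq=M_D,\quad V_\tp=\C\,{\bf e}{\bf e}^*,\quad
V_\tx=\{f{\bf e}^*:f\in\C^D\},\quad V_\ty=\{{\bf e}f^*:f\in\C^D\}.
\]
Let $(\delta_a)$ be the standard basis of $\C^D$. These five spaces have the real orthonormal bases
$\{\Id/\sqrt D\}$, $\{\delta_a\delta_b^*\}$, $\{{\bf e}{\bf e}^*\}$, $\{\delta_a{\bf e}^*\}$ and
$\{{\bf e}\delta_a^*\}$, which we denote by $(B^\tau_\alpha)_\alpha$. Apart from the factor $\theta_v$
or $\theta_v^2$, the operator of type $\tau$ at $v$ equals
\[
\sum_{\alpha=(\alpha_1,\dots,\alpha_{\deg v})}\xi^v_\alpha\;
\bigotimes_{m=1}^{\deg v}(\dim V_\tau)^{-1/4}B^\tau_{\alpha_m}.
\]
Here $\xi^v$ is the constant $1$ for the types $\ti$ and $\tp$. For the types $\tq$, $\tx$ and $\ty$,
it is the array of the entries of $G_vG_v^*-\Id$, $G_v$ and $\overline{G_v}$, respectively.

By (A1) and (A2), for vectors $c_\alpha$ in a Hilbert space,
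$E\|\sum_\alpha\xi^v_\alpha c_\alpha\|^2$ is at most $K\sum_\alpha\|c_\alpha\|^2$ for the type $\tq$,
and equals $\sum_\alpha\|c_\alpha\|^2$ for the other types. Apply this at each site of $X\cap\Lambda$
in turn. In view of (\ref{light}), we obtain $E_X\|O_\omega\|_2^2\le K^{10d}\theta^{2h}\Sigma$, where
$\Sigma$ is the sum of the squared Hilbert--Schmidt norms of the coefficients of the monomials
$\prod_v\xi^v_{\alpha(v)}$, with the factors $\theta_v$ removed.

The ghosts can be treated like the sites of $X$. Indeed, tracing out an open leg amounts to pairing it
with $D^{1/2}B^\ti$, and reading the matrix entries on an open leg amounts to pairing it with the
matrices $D^{1/2}(\dim V_\tq)^{-1/4}B^\tq_\alpha$. Each end of a leg at a site of $X$ or at a ghost now
has its own summation index. Therefore $\Sigma$ is the product of $D^H$, of one factor for each leg
with no end in $Y$, and of one factor for $Y$.

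A leg with no end in $Y$, whose ends have types $\tau$ and $\tau'$, contributes
\[
\frac{\sum_{\alpha,\alpha'}\langle B^\tau_\alpha,B^{\tau'}_{\alpha'}\rangle^2}
{\sqrt{\dim V_\tau\,\dim V_{\tau'}}}.
\]
This expression is symmetric in $\tau,\tau'$, and takes the following values:
\[
\begin{array}{c|ccccc}
 &\ti&\tq&\tp&\tx&\ty\\ \hline
\ti&1&D^{-1}&D^{-1}&D^{-3/2}&D^{-3/2}\\
\tq& &1&D^{-1}&D^{-1/2}&D^{-1/2}\\
\tp& & &1&D^{-1/2}&D^{-1/2}\\
\tx& & & &1&D^{-1}\\
\ty& & & & &1
\end{array}
\]
Every value is at most $1$, different types give at most $D^{-1/2}$, and a wall edge gives at most
$D^{-1}$. By Step 1, the product of these factors is at most $D^{-g}$.

Finally, by rule (a), each of the $o(Y)$ legs leaving $Y$ ends at a site or ghost of type $\ti$ or
$\tq$. The factor for $Y$ is thus $D^{-o(Y)}\|M\|_2^2$, where $M$ is the partial trace of
$\psi[Y]\psi[Y]^*$ over the legs that end at the type $\ti$. As $M$ is positive semidefinite,
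$\|M\|_2\le\Tr M=\|\psi[Y]\|^2$. This factor is therefore at most $N(Y)^2$, and (\ref{numer}) is
proved.

\medskip\noindent
{\it Step 4: summation.} By the Cauchy--Schwarz and Jensen inequalities, (\ref{denom}) and
(\ref{numer}) give
\begin{align*}
E_X\Big(\frac{\|O_\omega\|_2}{\|\psi\|^2}\Big)^{1/16}
&\le\big(E_X\|O_\omega\|_2^2\big)^{1/32}\big(E_X\|\psi\|^{-1/4}\big)^{1/2}\\
&\le K^{d}\,\theta^{h/16}\,D^{-g/32}\,(1+C_0D^{-1/2})^{|X|}.
\end{align*}
The right-hand side no longer involves the tensors of $Y$. Put $\gamma=1-\theta$ and $z=\gamma/128$.
Choose the constant in $D_*$ so that $C_0D_*^{-1/2}\le\gamma/32$ and $eKD_*^{-1/64}\le z$. By
(\ref{light}),
\[
\theta^{h/16}(1+C_0D^{-1/2})^{|X|}\le e^{d}e^{-\gamma|X|/16}e^{\gamma|X|/32}\le e^d(1+4z)^{-|X|}.
\]
Also, $D^{-g/32}\le(D_*/D)^{\mu_\ell/32}D_*^{-d/64}$. Since $x\mapsto x^{1/16}$ is subadditive,
(\ref{leaves}) and (\ref{kraft}) imply that
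\[
E\|\rho_{[\ell]}\|_2^{1/16}\le(D_*/D)^{\mu_\ell/32}\sum_\omega z^d(1+4z)^{-|X|}\le(D_*/D)^{\mu_\ell/32}.
\]
\fin

\section{Above the threshold: combinatorial bounds on clusters and proof of the area law}\label{S:area}

We return to the unscaled tensors $T_v$. The area law will be deduced from the following decay of
correlations in trace norm.

\begin{prop}\label{P:decay}
For every $\varepsilon\in(0,1]$ there are positive constants $D_0,C,s,\delta$, depending only on
$\varepsilon$ and $K$, with the following property. Assume that $D\ge D_0$,
$\lambda D\ge1+\varepsilon$ and $\mu_\ell\ge18\,\varepsilon^{-1}\log D$. Let $0\le R<H-\ell$ be an
integer, and set $A=[\ell]$ and $B=\{\ell+R+1,\dots,H\}$. Then
\[
E\,\|\rho_{A\cup B}-\rho_A\otimes\rho_B\|_1\le C\,D^{-s/16}\,e^{-\delta R}.
\]
\end{prop}

Throughout the section we set $\gamma=\log(1+\varepsilon)\ge\varepsilon/2$. The assumptions of the
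proposition imply that
\begin{equation}\label{wide}
\lambda D\ge e^\gamma,\qquad\min(W,H)\ge\mu_\ell\ge9\gamma^{-1}\log D.
\end{equation}

\subsection{Sketch of the proof of Proposition \ref{P:decay}}

The matrix $\|\psi\|^4(\rho_{A\cup B}-\rho_A\otimes\rho_B)$ involves four copies of $\psi$. We expand
each copy according to the set of sites at which $G_v$ is chosen rather than $\lambda{\bf 1}$. The
terms in which the union of the four sets does not connect $A$ to $B$ cancel.

Two estimates control the other terms. The first one counts clusters. A cluster pays a factor $1/D$ for
each of its maximal horizontal or vertical segments, except for those that reach the boundary of
$\Lambda$. A staircase placed in a corner thus pays nothing. We show that, nevertheless, every cluster
splits into few rectangles compared with its size and the number of factors paid. The second estimate
shows that replacing the tensors of a set $X$ by their means multiplies $\|\psi\|^s$, on average, by at
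most $Ce^{\delta|X|}$, with $\delta$ small.

\subsection{Definitions}

{\bf 1.} Connectivity always refers to nearest neighbours. For $U\subset\Lambda$, let $\overline U$
consist of $U$ and its neighbours in $\Lambda$, so that $|\overline U|\le5|U|$. Let $\beta(U)$ be the
number of bonds with at least one end in $U$.

\medskip\noindent
{\bf 2.} A horizontal (resp.\ vertical) {\sl run} of $U$ is a maximal set of consecutive sites of $U$
in a row (resp.\ column). A horizontal run is {\sl anchored} if it meets exactly one of the columns $1$
and $W$. A vertical run is anchored if it meets exactly one of the rows $1$ and $H$. Let $r(U)$ be the
number of horizontal runs that are not anchored, plus the number of vertical runs that are not
anchored. Observe that
\begin{equation}\label{corner}
\text{if $U\ne\emptyset$ and $r(U)=0$, then $U$ contains a corner of $\Lambda$.}
\end{equation}
Indeed, from any site of $U$ one can follow a horizontal run to a side of $\Lambda$, and then a
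vertical run to a corner.

\medskip\noindent
{\bf 3.} Merge the horizontal runs $I\times\{y\}$ of $U$ that have the same interval $I$ and
consecutive values of $y$. This partitions $U$ into rectangles, and we denote their number by $k(U)$.
The function $k$ is additive over connected components.

\medskip\noindent
{\bf 4.} For $U\subset X\subset\Lambda$, define $\psi^{U,X}$ like $\psi$, with $T_v$ replaced by $G_v$
for $v\in U$ and by $\lambda{\bf 1}$ for $v\in X\setminus U$. Set $\psi^X=\psi^{\emptyset,X}=E_X\psi$.

\medskip\noindent
{\bf 5.} Let $\varphi_U$ be $\lambda^{-|U|}D^{-\beta(U)}$ times the sum of $\prod_{v\in U}G_v$ over the
indices of the $\beta(U)$ bonds that touch $U$. It is a vector indexed by the open legs of $U$, or a
scalar if there are none. Let $w(U)\ge0$ be the root mean square of the moduli of its entries. If
$\overline U\subset X$, the tensors adjacent to $U$ in $\psi^{U,X}$ have constant entries. Hence
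$\psi^{U,X}=\varphi_U\otimes\Xi$ and $\psi^X={\bf 1}\otimes\Xi$ with the same vector $\Xi$, and
\begin{equation}\label{factor}
\|\psi^{U,X}\|=w(U)\,\|\psi^X\|.
\end{equation}

\subsection{Combinatorial upper bounds}

\begin{lemma}\label{L:weight}
Under {\rm(\ref{wide})}, one has $E\,w(U)^2\le e^{-\gamma|U|}D^{-r(U)}$ for every $U\subset\Lambda$.
\end{lemma}

\noindent{\it Proof}. By (A1), the $D^{\beta(U)}$ monomials in each entry of $\varphi_U$ are
orthonormal. Thus
\[
E\,w(U)^2=\lambda^{-2|U|}D^{-\beta(U)}\le e^{-2\gamma|U|}D^{2|U|-\beta(U)}.
\]
A run of length $n$ that reaches $j\in\{0,1,2\}$ ends of its row or column touches $n+1-j$ bonds
parallel to it. Summing over all the runs gives $\beta(U)=2|U|+r(U)-2r'$, where $r'$ is the number of
runs with $j=2$. Such runs have length at least $\min(W,H)$, so $r'\le2|U|/\min(W,H)$. By
(\ref{wide}), $D^{2r'}\le e^{\gamma|U|}$.
\fin

The next lemma is the main combinatorial estimate.

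\begin{lemma}\label{L:rect}
For every $U\subset\Lambda$, one has $k(U)\le4r(U)+36\sqrt{|U|}$.
\end{lemma}

\noindent{\it Proof}. Let $n=|U|\ge1$. Call a pair of neighbours in $\Z^2$ {\sl split} if exactly one
of them is in $U$. Call a $2\times2$ block of $\Z^2$ a {\sl kink} if it contains both a horizontal and
a vertical split pair.

We first show that $k(U)$ is at most the number of kinks. Let $[x_1,x_2]\times\{y\}$ be the lowest run
of one of the rectangles. The indicator of $U$ differs between rows $y$ and $y-1$ at some point of
$[x_1-1,x_2+1]$, since otherwise the rectangle would extend downwards. If it differs at every point,
then $\{x_1-1,x_1\}\times\{y-1,y\}$ is a kink. If not, this interval contains two points $x,x+1$ such
that it differs at exactly one of them. The block $\{x,x+1\}\times\{y-1,y\}$ then contains an odd
number of sites of $U$, and so it is a kink. In both cases we have found a kink whose upper row meets
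the given run. The upper row of a block meets at most one horizontal run, so different rectangles give
different kinks.

We now count the kinks. Every split pair marks an end of a run. We may therefore assign to each kink
one horizontal and one vertical run, by choosing a split pair of each direction. A run has two ends and
a pair lies in two blocks, so each run is assigned to at most four kinks. There are three cases.
\begin{itemize}
\item[-] One of the two assigned runs is not anchored. There are at most $4r(U)$ such kinks.
\item[-] The horizontal run has length greater than $\sqrt n$. There are at most $\sqrt n$ such runs,
and hence at most $4\sqrt n$ such kinks.
\item[-] Both runs are anchored, and the horizontal one has length at most $\sqrt n$. Then the vertical
run lies in one of the first or last $\lfloor\sqrt n\rfloor+1$ columns of $\Lambda$. A column contains
at most two anchored vertical runs, so there are at most $16(\sqrt n+1)\le32\sqrt n$ such kinks.
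\end{itemize}
Adding the three bounds proves the lemma.
\fin

For a quadruple ${\bf U}=(U_1,\dots,U_4)$ of subsets of $\Lambda$, we write
$\cup{\bf U}=\bigcup_jU_j$, $|{\bf U}|=\sum_j|U_j|$, $k({\bf U})=\sum_jk(U_j)$ and
$r({\bf U})=\sum_jr(U_j)$.

\begin{lemma}\label{L:tree}
For every $\delta\in(0,1]$ there is $z\in(0,1)$, depending only on $\delta$, such that for every site
$v$,
\[
\sum_{{\bf U}:\ \cup{\bf U}\text{ is connected and contains }v}z^{k({\bf U})}e^{-\delta|{\bf U}|}\le1.
\]
\end{lemma}

\noindent{\it Proof}. Give colour $j$ to the rectangles of $U_j$, and give a rectangle $P$ the weight
$ze^{-\delta|P|}$. The coloured rectangles determine ${\bf U}$. Since their union is connected, they
can be arranged in a rooted tree whose root contains $v$, and in which each child meets its parent or
is adjacent to it. The weight of a tree is the product of the weights of its nodes. Let $t_n$ be the
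total weight of all such trees of coloured rectangles of $\Z^2$ with at most $n$ generations; it does
not depend on $v$. Each child of $P$ contains one of at most $5|P|$ given sites. Hence $t_0=0$ and
\[
t_{n+1}\le4z\sum_{P\ni v}e^{-\delta|P|}\exp(5|P|\,t_n).
\]
Choose $z$ such that $4z\sum_{a,b\ge1}ab\,e^{-\delta ab/2}\le\delta/10$. By induction,
$t_n\le\delta/10$ for all $n$.
\fin

\subsection{Replacing tensors by their means}

We now fix the constants. Let
\[
s=\min\Big(\frac18,\frac{\gamma}{8C_0}\Big),\qquad\delta=\frac{s\gamma}{144},\qquad
C_1=\sup_{n\ge0}z^{-36\sqrt n}e^{-\delta n},\qquad q=D^{-s/16},
\]
where $z$ is given by Lemma \ref{L:tree}. Choose $D_0$ so that $q\le\min(z^4,\delta/C_1)$ for
$D\ge D_0$. From now on the assumptions of Proposition \ref{P:decay} are in force, and $C$ denotes
constants depending only on $\varepsilon$ and $K$. Define
\[
m(X)=E\Big(\frac{\|\psi^X\|}{\|\psi\|}\Big)^s,\qquad\kappa(U)=e^{-36\delta|U|}\,q^{8r(U)}.
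\]
By (\ref{neg}) and the Cauchy--Schwarz inequality, $m(X)$ is finite.

Suppose that $\overline U\subset X$. In (\ref{factor}), $w(U)$ depends only on the tensors of $U$, and
$\psi^X$ does not depend on them. Apply (\ref{dec}) to $F=\psi$, conditionally on the tensors outside
$U$. By Lemma \ref{L:weight} and the choice of $s$, we obtain
\begin{equation}\label{cluster}
E\Big(\frac{\|\psi^{U,X}\|}{\|\psi\|}\Big)^s
\le e^{2C_0s^2|U|}\,e^{-s\gamma|U|/2}\,D^{-sr(U)/2}\,m(X)\le\kappa(U)\,m(X).
\end{equation}
Moreover, Lemma \ref{L:rect} gives $q^{r(U)}\le z^{4r(U)}\le C_1z^{k(U)}e^{\delta|U|}$, whence
\begin{equation}\label{kappa}
\kappa(U)^{1/4}\,e^{5\delta|U|}\le C_1\,q^{r(U)}\,z^{k(U)}\,e^{-3\delta|U|}.
\end{equation}

\begin{lemma}\label{L:pin}
For every $X\subset\Lambda$, one has $m(X)\le Ce^{\delta|X|}$.
\end{lemma}

\noindent{\it Proof}. Let $v\notin X$. In $\psi^X$, expand $T_u=\lambda{\bf 1}+G_u$ at all the sites
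$u\notin X$. Group the terms according to the component of $v$ in the set of sites where $G_u$ is
chosen. This gives
\[
\psi^X=\psi^{X\cup\{v\}}+\sum_U\psi^{U,\,X\cup\overline U},
\]
where $U$ runs over the connected sets that contain $v$ and are disjoint from $X$. By (\ref{cluster})
and the subadditivity of $x\mapsto x^s$,
\begin{equation}\label{KS}
\big|m(X)-m(X\cup\{v\})\big|\le\sum_U\kappa(U)\,m(X\cup\overline U).
\end{equation}
Since $\kappa\le\kappa^{1/4}$, it follows from (\ref{kappa}) and Lemma \ref{L:tree} that
$\sum_U\kappa(U)e^{5\delta|U|}\le C_1$. If $X$ contains the set $\Gamma$ of the four corners of
$\Lambda$, then $r(U)\ge1$ by (\ref{corner}), and the same sum is at most $C_1q\le\delta$.

For $0\le j\le4$, let $M_j$ be the maximum of $e^{-\delta|X|}m(X)$ over the sets $X$ that miss at most
$j$ corners. These numbers are finite, and they are positive because $\psi^\Lambda\ne0$. If
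$X\supset\Gamma$ and $v\notin X$, then (\ref{KS}) yields
\[
e^{-\delta(|X|+1)}\,m(X\cup\{v\})\le e^{-\delta}(1+\delta)M_0<M_0 .
\]
The maximum defining $M_0$ is therefore attained at $X=\Gamma$. Since
$\|\psi^\Gamma\|^2\le E_\Gamma\|\psi\|^2$, the bound (\ref{neg}) gives
$E_\Gamma(\|\psi^\Gamma\|/\|\psi\|)^{1/2}\le C_0^4$. Hence $M_0\le m(\Gamma)\le C_0^4$.

Finally, let $X$ miss exactly $j\ge1$ corners, and apply (\ref{KS}) with $v$ one of them. The sets
$X\cup\{v\}$ and $X\cup\overline U$ miss at most $j-1$ corners, so
$e^{-\delta|X|}m(X)\le(e^\delta+C_1)M_{j-1}$. Thus $M_4\le(e^\delta+C_1)^4C_0^4$.
\fin

\subsection{Proofs of Proposition \ref{P:decay}, Theorem \ref{Main}-(ii) and Corollary \ref{MPS}}

\noindent{\it Proof of Proposition \ref{P:decay}}. We identify the open leg $y$ with the site $(W,y)$.
A connected set of sites is {\sl crossing} if it meets both $A$ and $B$. For an operator $M$ on some of
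the open legs, write $[M]_J$ for its partial trace over the legs outside $J$. For vectors
$\phi_1,\dots,\phi_4$ in $(\C^D)^{\otimes H}$, let $\Theta=\Theta'-\Theta''$, where
\[
\Theta'(\phi_1,\dots,\phi_4)=[\phi_1\phi_2^*]_{A\cup B}\,\Tr(\phi_3\phi_4^*),\qquad
\Theta''(\phi_1,\dots,\phi_4)=[\phi_1\phi_2^*]_A\otimes[\phi_3\phi_4^*]_B .
\]
The map $\Theta$ is additive in each argument. Partial traces do not increase the trace norm, so
$\|\Theta(\phi_1,\dots,\phi_4)\|_1\le2\prod_j\|\phi_j\|$. Setting
$\Delta=\rho_{A\cup B}-\rho_A\otimes\rho_B$, we have
\begin{equation}\label{four}
\|\psi\|^4\Delta=\Theta(\psi,\psi,\psi,\psi)
=\sum_{\bf Z}\Theta\big(\psi^{Z_1,\Lambda},\dots,\psi^{Z_4,\Lambda}\big),
\end{equation}
where ${\bf Z}=(Z_1,\dots,Z_4)$ runs over all quadruples of subsets of $\Lambda$.

\medskip\noindent
{\it Step 1: cancellation.} Suppose that $\cup{\bf Z}$ has no crossing component. Let $J$ be the union
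of $B$ and of the components of $\cup{\bf Z}$ that meet $B$; it is disjoint from $A$. No bond joins
$(\cup{\bf Z})\cap J$ to $(\cup{\bf Z})\setminus J$. Hence, for every $Z\subset\cup{\bf Z}$,
\[
\psi^{Z,\Lambda}=\lambda^{|\Lambda|}D^{\beta(\Lambda)}\,a(Z\setminus J)\otimes b(Z\cap J).
\]
Here $a(Z\setminus J)=\varphi_{Z\setminus J}\otimes{\bf 1}$ is a vector on the open legs outside $J$,
and $b(Z\cap J)=\varphi_{Z\cap J}\otimes{\bf 1}$ is a vector on the open legs in $J$. Write
$a_j=a(Z_j\setminus J)$ and $b_j=b(Z_j\cap J)$.

Let $\widetilde{\bf Z}$ be obtained from ${\bf Z}$ by exchanging $Z_1\cap J$ with $Z_3\cap J$, and
$Z_2\cap J$ with $Z_4\cap J$. This operation preserves $\cup{\bf Z}$, so it is an involution on the
quadruples without crossing components. Up to the common factor
$(\lambda^{|\Lambda|}D^{\beta(\Lambda)})^4$, the value of $\Theta'$ at ${\bf Z}$ and the value of
$\Theta''$ at $\widetilde{\bf Z}$ are both equal to
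\[
[a_1a_2^*]_A\otimes[b_1b_2^*]_B\;\Tr(a_3a_4^*)\,\Tr(b_3b_4^*).
\]
These quadruples therefore contribute zero to (\ref{four}).

\medskip\noindent
{\it Step 2: localization.} Let $\mathcal U$ be the family of the quadruples ${\bf U}$ such that
$\cup{\bf U}$ is nonempty and all its components are crossing. For ${\bf U}\in\mathcal U$, let
$n({\bf U})$ be the number of these components, and let $X({\bf U})=\overline{\cup{\bf U}}$.

Given ${\bf Z}$, the quadruples ${\bf U}\in\mathcal U$ such that $Z_j\cap X({\bf U})=U_j$ for all $j$
correspond bijectively to the nonempty families of crossing components of $\cup{\bf Z}$. The sum of
$(-1)^{n({\bf U})+1}$ over them is thus $1$ if $\cup{\bf Z}$ has a crossing component, and $0$
otherwise. By Step 1 we may insert this sum in (\ref{four}). Summing first over the sets
$Z_j\setminus X({\bf U})$, we get
\[
\|\psi\|^4\Delta=\sum_{{\bf U}\in\mathcal U}(-1)^{n({\bf U})+1}\,
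\Theta\big(\psi^{U_1,X({\bf U})},\dots,\psi^{U_4,X({\bf U})}\big).
\]
Note that $\overline{U_j}\subset X({\bf U})$ and $|X({\bf U})|\le5|{\bf U}|$. We use H\"older's
inequality and (\ref{cluster}), and then Lemma \ref{L:pin} and (\ref{kappa}), to obtain
\begin{equation}\label{sumU}
E\|\Delta\|_1^{s/4}\le2\sum_{{\bf U}\in\mathcal U}m(X({\bf U}))\prod_{j=1}^4\kappa(U_j)^{1/4}
\le C\sum_{{\bf U}\in\mathcal U}q^{r({\bf U})}z^{k({\bf U})}e^{-3\delta|{\bf U}|}.
\end{equation}

\medskip\noindent
{\it Step 3: summation.} We claim that $q^{r({\bf U})}e^{-\delta|{\bf U}|}\le q$ for every
${\bf U}\in\mathcal U$. This is clear if $r({\bf U})\ge1$. Otherwise, by (\ref{corner}), some crossing
component contains a corner of $\Lambda$, and so it has at least $\mu_\ell$ sites. The claim follows,
because $e^{-\delta\mu_\ell}\le q$ by (\ref{wide}).

A crossing set that contains $(W,y)$, with $y\le\ell$, has at least $R+\ell-y$ sites. Lemma
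\ref{L:tree} therefore gives
\[
\Sigma:=\sum_{{\bf U}\in\mathcal U:\ n({\bf U})=1}z^{k({\bf U})}e^{-2\delta|{\bf U}|}
\le\sum_{y\le\ell}e^{-\delta(R+\ell-y)}\le Ce^{-\delta R}.
\]
The weight $z^{k({\bf U})}e^{-2\delta|{\bf U}|}$ is multiplicative over the components of
$\cup{\bf U}$. Its sum over all of $\mathcal U$ is thus at most $e^\Sigma-1\le Ce^{-\delta R}$.
Together with (\ref{sumU}), this shows that $E\|\Delta\|_1^{s/4}\le Cq\,e^{-\delta R}$. Since
$\|\Delta\|_1\le2$, we have $\|\Delta\|_1\le2\|\Delta\|_1^{s/4}$, and the proposition follows.
\fin

\noindent{\it Proof of Theorem \ref{Main}-(ii)}. Write $p_i=p_i(\ell)$ and $\tau_R=\sum_{i>D^R}p_i$. If
$R\ge H-\ell$, then $\tau_R=0$. Otherwise, take $A$, $B$ and $\Delta$ as above. Only $R$ legs are
traced out in $\rho_{A\cup B}$, so the projection $\Pi$ onto its range has rank at most $D^R$. Hence
$\Tr[\Pi(\rho_A\otimes\rho_B)]$ is at most the sum of the $D^R$ largest eigenvalues of
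$\rho_A\otimes\rho_B$. These eigenvalues involve at most $D^R$ of the numbers $p_i$, and $\rho_B$ has
trace one, so their sum is at most $1-\tau_R$. Since $\Tr(\Pi\rho_{A\cup B})=1$, we get
\[
\tau_R\le\Tr(\Pi\Delta)\le\|\Delta\|_1,\qquad\text{and thus}\qquad
E\,\tau_R\le CD^{-s/16}e^{-\delta R}.
\]
To bound the entropy, set $\pi_1=1-1/(D-1)$, and $\pi_i=D^{-2R}$ for $D^{R-1}<i\le D^R$, $R\ge1$. Then
$\sum_i\pi_i\le1$, and Gibbs' inequality gives
\[
S_1(\ell)\le-\sum_ip_i\log\pi_i\le-\log\pi_1+2\log D\sum_{R\ge0}\tau_R .
\]
Therefore $E\,S_1(\ell)\le CD^{-s/16}\log D$. Both bounds in (\ref{area}) follow, with
$c=\min(\delta,s/32)$, after enlarging $D_0$.
\fin

\noindent{\it Proof of Corollary \ref{MPS}}. (i) Take $\ell=\lfloor H/2\rfloor$, so that
$\mu_\ell=\mu$. If the unit vector $\phi$ has Schmidt rank at most $\chi$ at this cut, the
Eckart--Young theorem and the Cauchy--Schwarz inequality give
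\[
|\phi^*\hat\psi|^2\le\sum_{i\le\chi}p_i(\ell)\le\big(\chi\,e^{-S_2(\ell)}\big)^{1/2}.
\]
It remains to apply (\ref{vol}) with $t=\mu$.

(ii) By \cite[Lemma 1]{VC}, for every $\chi$ there is a matrix product state $\phi$ of bond dimension
$\chi$ such that
\[
\|\hat\psi-\phi\|^2\le2\sum_{\ell=1}^{H-1}\sum_{i>\chi}p_i(\ell).
\]
Take $\chi=D^R$, where $R$ is the least integer such that $R\ge18\,\varepsilon^{-1}\log D$ and
$2He^{-cR}\le\eta^3$. The cuts with $\mu_\ell\le R$ contribute nothing to the double sum, and
(\ref{area}) applies to all the others. The right-hand side thus has mean at most $\eta^3$, and it
exceeds $\eta^2$ with probability at most $\eta$. Since $R\le C'\log(DH/\eta)$, the bond dimension is
at most $(DH/\eta)^{C'\log D}$.
\fin

\end{document}
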